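\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\begin{document}

\title{Optimal Convergence Rates for Mean Field Optimization Regularized by Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
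\maketitle

\begin{abstract}
We identify the speed at which the mean field Schr\"odinger (MFS) dynamics of Claisse, Conforti, Ren and Wang minimizes a convex functional regularized by Fisher information. Let $\Lambda$ be the spectral gap of the minimizer and $\gamma\ge0$ the weight of an optional entropy term. If the minimizer has discrete spectrum, the free energy converges at the optimal rate $\Lambda+2\gamma$ from every initial density of finite energy, without any smoothness of the functional. For a general spectrum we prove a dimension-free contraction at rate $c_*\Lambda+\gamma$, in which the constant $c_*\approx0.913$ is best possible, and we show by an example that the rate $\Lambda$ can then fail. For twice differentiable functionals and $\gamma=0$ we compute the exact rate. The proofs use the relative entropy of the minimizer with respect to the current state as a Lyapunov function.
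\end{abstract}

\section{Introduction}

Training a wide two-layer neural network can be recast as the minimization of a convex function $F$ of a probability measure. When $F$ is regularized by the entropy $H(p):=\int p\log p$, the mean field Langevin dynamics finds the minimizer \cite{HRSS} and does so exponentially fast \cite{NWS,Chizat}. Claisse, Conforti, Ren and Wang \cite{CCRW} proposed to regularize by the Fisher information $I(p):=\int|\nabla\sqrt p|^2$. They considered the free energy
\[
\fF(p):=F(p)+\si^2I(p)+\gamma H(p),\qquad \si>0,\quad\gamma\ge0,
\]
and the mean field Schr\"odinger (MFS) dynamics $\partial_tp_t=-\frac{\delta\fF}{\delta p}(p_t,\cdot)\,p_t$. For $\psi_t:=\sqrt{p_t}$ this equation reads
\begin{equation}\label{eq:mfs}
2\partial_t\psi_t=\si^2\Delta\psi_t-\Big(\frac{\delta F}{\delta p}(p_t,\cdot)+\gamma\log p_t-\lambda_t\Big)\psi_t,
\end{equation}
where $\lambda_t$ keeps the mass equal to one. Their main result \cite[Theorem 2.11]{CCRW} is that, for $\gamma=0$, the free energy converges exponentially to its value at the minimizer $p^*$. It assumes that both $\frac{\delta F}{\delta p}(p,\cdot)$ and $-\log p_0$ are sums of a strongly convex and a Lipschitz function with bounded Hessians, and that $\nabla\frac{\delta F}{\delta p}$ is Lipschitz in $p$. The rate is not explicit and depends on $p_0$.

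When $F$ is linear and $\gamma=0$, the true rate is the spectral gap $\Lambda$ of a Schr\"odinger operator, and $\si^2/\Lambda$ is the Poincar\'e constant of $p^*$. It is natural to ask whether the same rate holds for every convex $F$ and every $p_0$. We show that it does whenever $p^*$ has discrete spectrum. This covers all the functionals of \cite{CCRW}, for which we obtain
\[
\fF(p_t)-\fF(p^*)\le Ce^{-(\Lambda+2\gamma)t}\big(\fF(p_0)-\fF(p^*)\big)
\]
for all $\gamma\ge0$ and all $p_0$ of finite energy, with $C$ uniform on sublevel sets of $\fF$. The exponent cannot be improved. Without discreteness the answer is negative, but at most one ninth of $\Lambda$ is lost.

The proof in \cite{CCRW} differentiates the free energy, and so needs a Poincar\'e inequality that holds uniformly along the flow. We differentiate $H(p^*|p_t)$ instead. With $f_t:=\sqrt{p_t/p^*}$, convexity of $F$ formally gives
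\[
\frac d{dt}H(p^*|p_t)\le-\si^2\int\big(|\nabla f_t|^2+|\nabla\log f_t|^2\big)p^*-\gamma\big(H(p_t|p^*)+H(p^*|p_t)\big).
\]
The right-hand side involves $F$ only through $p^*$. Its first term controls the region where $p_t$ is too large and its second the region where $p_t$ is too small, so a single Poincar\'e inequality, for $p^*$, closes the estimate. The second term also forces $H(p^*|p_t)$ to become finite instantly.

\paragraph{Related works.}
The Bregman divergence from the minimizer is the classical Lyapunov function for proximal and mirror methods \cite{CT,ABB}. It has been used on spaces of measures in \cite{AKL,YHY}, and recently on path space by Bai, Chaintron, Ren and Wang \cite{BCRW}. Exponential rates in these works come from strong convexity relative to the mirror map. Here that would give the rate $\gamma$, and nothing for $\gamma=0$. Fisher--Rao flows without a Fisher information term are studied in \cite{LMS,CCHHW}, and the second paper also combines the two orientations of a divergence. That the Bregman divergence of $I$ is the relative Fisher information is known, see e.g.\ \cite[Lemma 15]{LMW}. Our treatment of rough initial data adapts Nash's lower bound on the logarithm of a solution to a parabolic equation \cite{Nash}.

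For power nonlinearities, \eqref{eq:mfs} is the normalized gradient flow used to compute ground states. Local exponential convergence is proved in \cite{FJ} for a cubic model, and convergence from positive data in \cite{ACS}. The constrained Hessian governs the local rates of related Gross--Pitaevskii algorithms, see \cite{ZZ} and the references there. We know of no earlier global estimate at the spectral gap rate for general convex $F$.

\medskip
Section \ref{sec:main} contains the assumptions and the statements. In Section \ref{sec:dyn} we prove the basic inequality for one time step and construct the dynamics. Section \ref{sec:conv} establishes three functional inequalities and deduces the convergence theorems. Section \ref{sec:opt} deals with optimality. Two technical lemmas are proved in the Appendix.

\paragraph{Notations.}
(i) $\cP_H$ is the set of probability densities $p$ on $\R^d$ with $\sqrt p\in H^1$. No moment is required.
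(ii) $H(p|q):=\int p\log(p/q)$.
(iii) $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dx)$, and $\|\cdot\|_\mu$ to $L^2(\mu)$.
(iv) The constants $c,C>0$ may change from line to line.

\section{Main Results}\label{sec:main}

\subsection{Free Energy and Spectral Gap}

\begin{assum}\label{as:gen}
The function $F:\cP_H\to(-\infty,+\infty]$ is convex and not identically $+\infty$. If $\gamma>0$, then $H$ is finite on $\{F<\infty\}$. The sublevel sets of $\fF$ are compact in $L^1$, and $\fF$ has a minimizer $p^*$ with $1/p^*\in L^\infty_{\rm loc}$.
\end{assum}

Write $\mu(dx):=p^*(x)dx$ and $\psi_*:=\sqrt{p^*}$. To a density $p$ we associate $\psi:=\sqrt p$, $f:=\psi/\psi_*$ and
\[
\cE(p):=\fF(p)-\fF(p^*),\qquad \cH(p):=H(p^*|p)=\int k(f)\,d\mu,\qquad k(x):=x^2-1-2\log x .
\]
Let $H^1(\mu)$ be the Hilbert space of $u\in W^{1,1}_{\rm loc}$ with $u,\nabla u\in L^2(\mu)$, and set
\[
Q(u):=\si^2\int|\nabla u|^2d\mu,\qquad \Lambda:=\inf\big\{Q(u):u\in H^1(\mu),\ \Var_\mu(u)=1\big\}.
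\]
Thus $Q(f)=\frac{\si^2}4\int|\nabla\log(p/p^*)|^2p$ is the relative Fisher information estimated in \cite{CCRW}. We say that $p^*$ has \emph{discrete spectrum} if $H^1(\mu)$ is compactly embedded in $L^2(\mu)$. This implies $\Lambda>0$.

The convergence theorems need only Assumption \ref{as:gen}. To give a meaning to \eqref{eq:mfs} we use the following condition.

\begin{assum}\label{as:diff}
There is a continuous $U\ge0$ tending to $+\infty$ at infinity, with $\int e^{-aU}<\infty$ for all $a>0$ in case $\gamma>0$, such that:
\begin{itemize}
\item[\rm(i)] $F$ is convex, is finite exactly on $\cP_U:=\{p\in\cP_H:\int Up<\infty\}$, and $F(p)\ge\int Up-C$.
\item[\rm(ii)] There are measurable functions $V_p=\frac{\delta F}{\delta p}(p,\cdot)$ with $F(q)-F(p)=\int_0^1\int V_{p+s(q-p)}(q-p)\,dx\,ds$ on $\cP_U$.
\item[\rm(iii)] On each set $\{p\in\cP_U:\int Up\le M\}$ we have $cU-C\le V_p\le C(1+U)$, and $V_{p_n}\to V_p$ pointwise whenever $p_n\to p$ in $L^1$.
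\end{itemize}
\end{assum}

\begin{rem}\label{rem:ex}
The functionals of \cite[Assumptions 2.3 and 2.5]{CCRW} satisfy Assumption \ref{as:diff} with $U$ a multiple of $|x|^2$, after normalizing $V_p(0)=0$. So does
\begin{equation}\label{eq:nn}
F(p)=\int Up+\sum_{i=1}^NL_i\Big(\int\varphi_i\,p\Big),
\end{equation}
for any $U$ as above, any convex $L_i\in C^1$ bounded below, and any measurable $|\varphi_i|\le C\sqrt{1+U}$. This includes two-layer networks with a bounded, possibly discontinuous activation. Assumption \ref{as:gen} further allows convex constraints and local terms, such as the defocusing Gross--Pitaevskii interaction $\int p^2$.
\end{rem}

\subsection{Mean Field Schr\"odinger Dynamics}

Given $h>0$ and $p_0$ with $\cE(p_0)<\infty$, choose successively
\begin{equation}\label{eq:scheme}
p^h_{n+1}\in\argmin_{p\in\cP_H}\big\{\fF(p)+h^{-1}\mathsf d(p,p_n^h)\big\},\qquad p^h_0:=p_0 .
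\end{equation}
Minimizers exist by compactness. The \emph{entropic scheme}, introduced in \cite{CCRW}, has $\mathsf d(p,q)=H(p|q)$. The \emph{Hellinger scheme} has $\mathsf d(p,q)=2\|\sqrt p-\sqrt q\|^2$. It is the implicit Euler scheme for \eqref{eq:mfs} and, unlike the entropic one, it can enlarge the support. We use it to define the dynamics as a generalized minimizing movement \cite{AGS}.

\begin{defn}
An \emph{MFS flow} is a curve $(p_t)_{t\ge0}$ such that, along some sequence $h\to0$, the Hellinger scheme satisfies $p^h_{\lceil t/h\rceil}\to p_t$ in $L^1$ for all $t\ge0$.
\end{defn}

Under Assumption \ref{as:diff}, let $\Sigma:=\{\zeta\in H^1:\int U\zeta^2<\infty\}$. A \emph{solution} of \eqref{eq:mfs} is a nonnegative $\psi\in H^1_{\rm loc}([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);\Sigma)$ with $\|\psi_t\|=1$ that satisfies \eqref{eq:mfs} in distributions for some $\lambda\in L^\infty_{\rm loc}([0,\infty))$. The classical solutions of \cite[Theorem 2.7]{CCRW} belong to this class, since on bounded time intervals they obey Gaussian bounds and $\nabla^2\log p_t$ is bounded.

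\begin{thm}\label{thm:wp}
{\rm(i)} Under Assumption \ref{as:gen}, $p^*$ is the only minimizer, and an MFS flow starts from every $p_0$ of finite energy.

{\rm(ii)} Assumption \ref{as:diff} implies Assumption \ref{as:gen}. Under it, \eqref{eq:mfs} has exactly one solution from each $p_0\in\cP_U$, this solution is the only MFS flow, and
\begin{equation}\label{eq:diss}
\cE(p_t)+2\int_s^t\|\partial_r\psi_r\|^2dr\le\cE(p_s),\qquad 0\le s\le t .
\end{equation}
If moreover $\gamma=0$, then $p^*$ has discrete spectrum and $\Lambda$ is the difference between the two lowest eigenvalues of $-\si^2\Delta+V_{p^*}$.
\end{thm}

\subsection{Exponential Convergence}

Define
\[
\Phi(x):=\int_1^x\sqrt{1+y^{-2}}\,dy,\qquad c_*:=\inf_{x>0,\ x\ne1}\frac{\Phi(x)^2}{k(x)},\qquad \kappa:=c_*\Lambda+\gamma .
\]
Lemma \ref{lem:cstar} shows that $8/9\le c_*<1$. Numerically, $c_*\approx0.913$. The first estimate has no hidden constant.

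\begin{thm}\label{thm:contr}
Let Assumption \ref{as:gen} hold and let $\cE(p_0)+\cH(p_0)<\infty$. For both schemes, every $h>0$ and $n>m\ge0$,
\[
e^{\cH(p^h_n)}-1\le(1+h\kappa)^{-n}\big(e^{\cH(p_0)}-1\big),\qquad \cE(p_n^h)\le\frac{\cH(p^h_m)}{(n-m)h}.
\]
Every MFS flow satisfies, for $t\ge0$ and $s>0$,
\begin{equation}\label{eq:contr}
e^{\cH(p_t)}-1\le e^{-\kappa t}\big(e^{\cH(p_0)}-1\big),\qquad
\cE(p_{t+s})\le\frac1s\log\Big(1+e^{-\kappa t}\big(e^{\cH(p_0)}-1\big)\Big).
\end{equation}
\end{thm}

In particular $\cE(p_t)\le\cH(p_0)/t$ even if $\Lambda=\gamma=0$. Our main theorem removes the condition $\cH(p_0)<\infty$ and reaches the optimal rate.

\begin{thm}\label{thm:main}
Let Assumption \ref{as:gen} hold and $\Lambda>0$. Set $\rho:=\Lambda+2\gamma$ if $p^*$ has discrete spectrum, and $\rho:=\kappa$ otherwise. For every $M>0$ there is $C$ such that every MFS flow with $\cE(p_0)\le M$ satisfies, for all $t>0$,
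\begin{equation}\label{eq:main}
Q(f_t)\le\cE(p_t)\le Ce^{-\rho t}\cE(p_0),\qquad \cH(p_t)\le C\Big(1+\frac1t\Big)e^{-\rho t}\cE(p_0).
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
Suppose that Assumption \ref{as:diff} holds and $\gamma=0$, or that $F$ is as in \cite{CCRW} and $\gamma\ge0$. Then the solution of \eqref{eq:mfs} from any $p_0\in\cP_U$ satisfies \eqref{eq:main} with $\rho=\Lambda+2\gamma$. If $\gamma=0$, we also have $\cE(p_t)\le e^{-ct}\cE(p_0)$, where $c>0$ depends on $p_0$ only through an upper bound on $\cE(p_0)$.
\end{cor}

The last assertion contains the estimate of \cite[Theorem 2.11]{CCRW}.

\subsection{Optimality}

Let Assumption \ref{as:diff} hold with $\gamma=0$, and put $w:=\sqrt{1+U}$ and $\|m\|_w:=\int w|m|$. We say that $F$ is \emph{twice differentiable at $p^*$} if there is a symmetric kernel $|K(x,y)|\le Cw(x)w(y)$ such that, on each set $\{\int Up\le M\}$,
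\begin{equation}\label{eq:C2}
\Big|V_p(x)-V_{p^*}(x)-\int K(x,y)(p-p^*)(y)\,dy\Big|\le Cw(x)\|p-p^*\|_w^2 .
\end{equation}
This holds for \eqref{eq:nn} when $L_i\in C^3$. Let $H_*:=-\si^2\Delta+V_{p^*}-\lambda_*$, where $\lambda_*$ is such that $H_*\psi_*=0$. Let $\mathcal K$ be the Hilbert--Schmidt operator with kernel $\psi_*(x)K(x,y)\psi_*(y)$, and $\Pi$ the orthogonal projection on $\psi_*^\perp$. Denote by $\rho_F$ the lowest eigenvalue of $A:=H_*+2\Pi\mathcal K\Pi$ on $\psi_*^\perp$, and by $\varphi$ a corresponding unit eigenfunction.

\begin{thm}\label{thm:exact}
In this setting $\rho_F\ge\Lambda$, and $\cE(p_t)\le Ce^{-\rho_Ft}\cE(p_0)$ whenever $\cE(p_0)\le M$, with $C$ depending on $M$. Conversely, let $\zeta\in C_c^\infty$ with $\langle\zeta,\varphi\rangle\ne0$, and let $\psi_0$ be proportional to $\psi_*+\e\zeta$ with $\e>0$ small. Then $\inf_{t\ge0}e^{\rho_Ft}\cE(p_t)>0$.
\end{thm}

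For linear $F$ we have $\rho_F=\Lambda$. So the rate in Theorem \ref{thm:main} is attained for every continuous confining potential when $\gamma=0$. The next result covers the remaining features of our estimates.

\begin{thm}\label{thm:sharp}
{\rm(i)} For all $\si>0$ and $\gamma\ge0$ there are a linear $F$ as in \cite{CCRW} and a solution with $\cE(p_t)=e^{-(\Lambda+2\gamma)t}\cE(p_0)>0$.

{\rm(ii)} The first inequality in \eqref{eq:contr} becomes false if $c_*$ is replaced by a larger constant, even for $d=1$, $\gamma=0$ and linear $F$.

{\rm(iii)} For $d=1$ and $\gamma=0$ there are $\si$ and $F$ satisfying Assumption \ref{as:gen}, a number $0<c<\Lambda$ and a density $p_0$ such that every MFS flow from $p_0$ has $\int_0^\infty e^{ct}\cE(p_t)\,dt=\infty$.
\end{thm}

\begin{rem}
By {\rm(iii)}, discreteness of the spectrum cannot be dropped from Theorem \ref{thm:main}. For $\gamma=0$, the best universal ratio between the asymptotic rate and $\Lambda$ therefore lies in $[c_*,1)$. We do not determine its value. Nor do we claim uniqueness of MFS flows under Assumption \ref{as:gen} alone: the estimates hold for all of them.
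\end{rem}

\section{Construction of the Dynamics}\label{sec:dyn}

\subsection{Dissipation of the Reverse Entropy}

Assumption \ref{as:gen} is in force in this subsection. For $p$ of finite energy and $\e\in(0,1)$, write $p_\e:=(1-\e)p+\e p^*$ and $f_\e:=\sqrt{(1-\e)f^2+\e}$. Note that $f\in W^{1,1}_{\rm loc}$, because $1/\psi_*$ is locally bounded.

\begin{lem}\label{lem:mix}
We have
\begin{equation}\label{eq:mix}
\cE(p_\e)\le(1-\e)\cE(p)-\e(1-\e)\si^2\int\frac{|\nabla f|^2}{f_\e^2}d\mu-\gamma(1-\e)H(p|p_\e)-\gamma\e H(p^*|p_\e).
\end{equation}
Consequently
\begin{equation}\label{eq:growth}
\cE(p)\ge Q(f)+\gamma H(p|p^*).
\end{equation}
\end{lem}

\begin{proof}
Lagrange's identity gives
\[
|\nabla\sqrt{p_\e}|^2=(1-\e)|\nabla\psi|^2+\e|\nabla\psi_*|^2-\e(1-\e)\frac{|\psi_*\nabla\psi-\psi\nabla\psi_*|^2}{p_\e},
\]
and the last fraction equals $p^*|\nabla f|^2/f_\e^2$. Moreover, for $q\equiv1$ or $q$ a density,
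\begin{equation}\label{eq:entmix}
H(p_\e|q)=(1-\e)H(p|q)+\e H(p^*|q)-(1-\e)H(p|p_\e)-\e H(p^*|p_\e),
\end{equation}
provided that the first two terms on the right are finite. Together with the convexity of $F$, this proves \eqref{eq:mix}. For \eqref{eq:growth}, use $\cE(p_\e)\ge0$, divide by $1-\e$, and let $\e\to1$ using Fatou's lemma.
\end{proof}

Define the dissipation
\[
\cD(p):=\cE(p)+Q(\log f)+\gamma\cH(p),
\]
with $\cD(p):=+\infty$ unless $f>0$ a.e.\ and $\log f\in H^1_{\rm loc}$.

\begin{prop}\label{prop:step}
Let $p$ be obtained from $\tilde p$ by one step of either scheme \eqref{eq:scheme}. Then
\begin{equation}\label{eq:step}
\cH(p)+h\cD(p)\le\cH(\tilde p).
\end{equation}
For the Hellinger scheme we also have $h\cD(p)\le2$, even if $\cH(\tilde p)=\infty$.
\end{prop}

\begin{proof}
We compare $p$ with the competitor $p_\e$. Since $|\nabla\log f_\e|^2\le(1-\e)|\nabla f|^2/f_\e^2$, inequality \eqref{eq:mix} yields
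\begin{equation}\label{eq:comp}
h\Big(\cE(p)+Q(\log f_\e)+\gamma H(p^*|p_\e)\Big)\le R_\e:=\frac{\mathsf d(p_\e,\tilde p)-\mathsf d(p,\tilde p)}\e .
\end{equation}
Suppose that $R_\e$ is bounded above as $\e\to0$. Take a ball $B$ in which $\{f>0\}$ has positive measure. By the Poincar\'e inequality on $B$, the functions $\log f_\e$ minus their means are bounded in $H^1(B)$. The means are bounded too, since $\log f_\e$ has a finite limit on $\{f>0\}$. Hence $f>0$ a.e.\ and $\log f\in H^1_{\rm loc}$. By lower semicontinuity, $h\cD(p)\le\limsup_{\e\to0}R_\e$.

\noindent(i). For the entropic scheme we may assume $\cH(\tilde p)<\infty$. By \eqref{eq:entmix}, $R_\e\le\cH(\tilde p)-H(p^*|p_\e)$, and \eqref{eq:step} follows.

\noindent(ii). For the Hellinger scheme, $\mathsf d(p,\tilde p)=4-4\int f\tilde f\,d\mu$, so that
\[
R_\e=4\int\tilde f\,\frac{f^2-1}{f+f_\e}\,d\mu\le4 .
\]
Apply dominated convergence to the term with $f^2$ and Fatou's lemma to the other one. This gives
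\[
h\cD(p)\le2\int\tilde ff\,d\mu-2\int\frac{\tilde f}f\,d\mu\le2\int\Big(1-\frac{\tilde f}f\Big)d\mu\le2 .
\]
If $\cH(\tilde p)<\infty$, the inequality $1-x\le-\log x$ bounds the third expression by $2\int\log(f/\tilde f)\,d\mu=\cH(\tilde p)-\cH(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}

\noindent(i). \emph{Existence of flows.} The minimizer is unique by \eqref{eq:growth}. Along the Hellinger scheme,
\begin{equation}\label{eq:basic}
\cE(p^h_{n+1})+\frac2h\|\psi^h_{n+1}-\psi^h_n\|^2\le\cE(p^h_n).
\end{equation}
So the functions $\psi^h(t):=\psi^h_{\lceil t/h\rceil}$ take values in a compact subset of $L^2$, and $2\|\psi^h(t)-\psi^h(s)\|^2\le\cE(p_0)(|t-s|+h)$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly in time. The difference quotients converge weakly to $\partial_t\psi$, and every MFS flow satisfies \eqref{eq:diss} with $s=0$. This proves the first part. From now on Assumption \ref{as:diff} holds.

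\smallskip
\noindent(ii). \emph{Compactness.} If $\gamma>0$, Jensen's inequality gives, for $a>0$ and $r\ge0$ of mass $m$,
\begin{equation}\label{eq:gibbs}
\int r\log r\ge m\log m-a\int Ur-m\log\int e^{-aU}.
\end{equation}
With Sobolev's inequality this shows that $H$ is finite on $\cP_U$. Taking $a=1/(2\gamma)$ shows that $\psi$ is bounded in $\Sigma$ on sublevel sets of $\fF$, which is clear if $\gamma=0$. The embedding $\Sigma\subset L^2$ is compact.

It remains to check lower semicontinuity along sequences bounded in $\Sigma$. For $I$ this is standard. For $F$ it follows from $F(q)\ge F(p)+\int V_p(q-p)$, the bound $V_p\ge-C$ and Fatou's lemma. Finally $H(p)+a\int Up$ is lower semicontinuous for each $a>0$, being a relative entropy up to a constant, and we let $a\to0$.

\smallskip
\noindent(iii). \emph{The equation.} For $\zeta\in C_c^\infty$, use the square of $(\psi^h_{n+1}+\e\zeta)/\|\psi^h_{n+1}+\e\zeta\|$ as a competitor. Taking absolute values does not increase the distance to $\psi^h_n$, so differentiation at $\e=0$ gives
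\begin{equation}\label{eq:EL}
\frac2h(\psi^h_{n+1}-\psi^h_n)=\si^2\Delta\psi^h_{n+1}-\big(V_{p^h_{n+1}}+\gamma\log p^h_{n+1}-\lambda^h_{n+1}\big)\psi^h_{n+1}.
\end{equation}
The multiplier is the sum of $\si^2I(p)+\int V_pp+\gamma H(p)$ at $p=p^h_{n+1}$ and of $h^{-1}\|\psi^h_{n+1}-\psi^h_n\|^2$. It is thus bounded in terms of $\cE(p_0)$. Along an MFS flow we extract a weak-$*$ limit of the multipliers. The nonlinear terms converge in $L^1_{\rm loc}$, by Assumption \ref{as:diff}(iii) and the bound $|x\log x|\le1+x^2$. Hence every MFS flow is a solution.

Any minimizer $p^*$ is a fixed point of the scheme, so it solves the stationary form of \eqref{eq:EL}. Therefore $\min(\psi_*,1)$ is, on each ball $B$, a nonnegative weak supersolution of $-\si^2\Delta+C_B$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, such a function either vanishes or is locally bounded away from zero. This completes the verification of Assumption \ref{as:gen}.

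\smallskip
\noindent(iv). \emph{Uniqueness.} Let $\psi,\tilde\psi$ be solutions, with potentials $V,\tilde V$ and multipliers $\lambda,\tilde\lambda$, and let $\xi:=\psi-\tilde\psi$. The equation may be tested against elements of $\Sigma$. For the logarithmic term this uses Sobolev's inequality on $\{\psi\ge1\}$, and $\psi|\log\psi|\le U\psi+2e^{-U/2}$ on $\{\psi\le1\}$. We have
\[
(V\psi-\tilde V\tilde\psi)\,\xi=\tfrac12(V-\tilde V)(p-\tilde p)+\tfrac12(V+\tilde V)\xi^2 ,
\]
and the first term on the right has a nonnegative integral, by convexity of $F$. The same identity gives $\langle\lambda\psi-\tilde\lambda\tilde\psi,\xi\rangle=\frac12(\lambda+\tilde\lambda)\|\xi\|^2$. Since $x\log x$ is superadditive, $(\psi\log p-\tilde\psi\log\tilde p)\xi\ge\xi^2\log\xi^2$. Therefore, on bounded time intervals,
\begin{equation}\label{eq:stab}
\frac d{dt}\|\xi\|^2\le C\|\xi\|^2-c\int U\xi^2-\gamma\int\xi^2\log\xi^2\le C\|\xi\|^2-\gamma\|\xi\|^2\log\|\xi\|^2,
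\end{equation}
where we used \eqref{eq:gibbs} with $a=c/\gamma$ if $\gamma>0$. Osgood's lemma gives uniqueness. Restarting the flow at time $s$ then proves \eqref{eq:diss}.

\smallskip
\noindent(v). \emph{The spectrum.} For $\gamma=0$ we have $H_*\psi_*=0$, so $\psi_*$ is $C^1$. Integration by parts gives
\begin{equation}\label{eq:gst}
Q(u)=\langle u\psi_*,H_*(u\psi_*)\rangle
\end{equation}
for compactly supported $u\in H^1(\mu)$. These functions are dense in $H^1(\mu)$. Hence $u\mapsto u\psi_*$ is an isomorphism from $H^1(\mu)$ onto $\Sigma$, and the last assertion follows. \qed

\section{Convergence to the Minimizer}\label{sec:conv}

\subsection{Functional Inequalities}

Let $p$ be such that $\cD(p)<\infty$. By \eqref{eq:growth} and the chain rule,
\begin{equation}\label{eq:D}
\cD(p)\ge Q(\Phi(f))+\gamma\int\ell(f)\,d\mu,\qquad \ell(x):=(x^2-1)\log x^2\ge k(x).
\end{equation}
If $\Lambda>0$, the Poincar\'e inequality applied to truncations shows that $\log f\in L^2(\mu)$. Then $\cH(p)<\infty$ and $\Phi(f)\in H^1(\mu)$.

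\begin{prop}\label{prop:A}
We have $\cD(p)\ge\kappa\,(1-e^{-\cH(p)})$.
\end{prop}

\begin{proof}
The last term of \eqref{eq:D} is at least $\gamma\cH\ge\gamma(1-e^{-\cH})$. So it suffices to show that $\Var_\mu\Phi(f)\ge c_*(1-e^{-\cH})$ when $\Lambda>0$. Define $a>0$ by $\Phi(a)=\int\Phi(f)\,d\mu$. Since $\Phi$ is increasing and concave, $a\le\int f\,d\mu\le1$. Hence
\[
|\Phi(ax)-\Phi(a)|=\Big|\int_1^x\sqrt{a^2+y^{-2}}\,dy\Big|\ge a|\Phi(x)| .
\]
It follows that
\[
\Var_\mu\Phi(f)\ge c_*a^2\int k(f/a)\,d\mu=c_*\big(1-a^2+a^2\cH+a^2\log a^2\big).
\]
The right-hand side is smallest at $a^2=e^{-\cH}$, where it equals $c_*(1-e^{-\cH})$.
\end{proof}

The second inequality is efficient when $\cH$ is large. It plays the role of Nash's bound.

\begin{prop}\label{prop:B}
If $\Lambda>0$, then for each $M$ there is $C_M$ such that $\cH(p)^2\le C_M\,\cE(p)\cD(p)$ whenever $\cE(p)\le M$.
\end{prop}

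\begin{proof}
The overlap $\int f\,d\mu=\langle\psi,\psi_*\rangle$ is positive and continuous on the compact set $\{\cE\le M\}$. So it is at least some $2b\in(0,1]$, and the Cauchy--Schwarz inequality gives $\mu(f\ge b)\ge b^2$. The function $u:=\log^-(f/b)$ vanishes on this set. Hence
\[
\|u\|_\mu^2\le b^{-2}\Var_\mu(u)\le b^{-2}\Lambda^{-1}Q(\log f)\le C\cD .
\]
Next, $\|f-1\|_\mu^2=2(1-\int f\,d\mu)\le2\Var_\mu(f)\le2\cE/\Lambda$ by \eqref{eq:growth}. Since $\log^-f\le u+C|f-1|$ and $\cE\le\cD$, we get $\|\log^-f\|_\mu^2\le C\cD$. Finally, $k(x)\le2(x-1)^2+2|x-1|\log^-x$ for all $x>0$. Integrating this gives $\cH\le C\sqrt{\cE\cD}$.
\end{proof}

The third inequality is sharp when $\cH$ is small. The loss $c_*<1$ in Proposition \ref{prop:A} comes from values of $f$ far from $1$. When $\cH$ is small these occupy a small set, and discreteness of the spectrum makes such concentration expensive.

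\begin{prop}\label{prop:C}
If $p^*$ has discrete spectrum, there is $C$ such that $\cD(p)\ge(\Lambda+2\gamma)\cH(p)-C\cH(p)^{3/2}$ for all $p$.
\end{prop}

\begin{proof}
Let $\rho=\Lambda+2\gamma$. We may assume $\cH\le1$ and $\cD\le\rho\cH$. Put $u:=\Phi(f)$ and $\bar u:=\int u\,d\mu$. Considering separately $x\to0$, $x\to1$ and $x\to\infty$, we find $|\Phi(x)-(x^2-1)/\sqrt2|\le Ck(x)$. As $\int f^2d\mu=1$, this gives $|\bar u|\le C\cH$. Therefore
\[
\|u\|_\mu^2\le Q(u)/\Lambda+\bar u^2\le C\cH .
\]
Near $x=1$, each of $k$, $\Phi^2$ and $\ell/2$ equals $2(x-1)^2+O(|x-1|^3)$. Everywhere, $k\le\Phi^2/c_*$ and $\ell\ge0$. With $\omega(s):=\min(s^2,|s|^3)$ we thus have $k\le\Phi^2+C\omega(\Phi)$ and $\ell\ge2\Phi^2-C\omega(\Phi)$. By \eqref{eq:D}, for some $C_0$ independent of $p$,
\[
\cD-\rho\cH\ge Q(u)-\Lambda\|u\|_\mu^2-C_0\int\omega(u)\,d\mu .
\]
Write $u=u_1+u_2$, where $u_1$ is the projection on the eigenfunctions of $Q$ with eigenvalue at most $\Lambda+4C_0$, constants included. Then
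\[
Q(u)-\Lambda\|u\|_\mu^2\ge-\Lambda\bar u^2+4C_0\|u_2\|_\mu^2,\qquad \omega(u)\le8|u_1|^3+4u_2^2 .
\]
Now $u_1$ lies in a fixed finite-dimensional space, which is contained in $L^4(\mu)$ by Lemma \ref{lem:L4}. So $\int|u_1|^3d\mu\le C\|u\|_\mu^3\le C\cH^{3/2}$, and the claim follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:contr} and \ref{thm:main}}

We abbreviate $\cH_n:=\cH(p_n^h)$ and $\cE_n:=\cE(p_n^h)$. Both sequences are nonincreasing.

\begin{proof}[Proof of Theorem \ref{thm:contr}]
By Propositions \ref{prop:step} and \ref{prop:A}, and since $e^x\ge1+x$,
\begin{equation}\label{eq:Y}
e^{\cH_n}-1\ge e^{\cH_{n+1}}\big(1+h\kappa(1-e^{-\cH_{n+1}})\big)-1=(1+h\kappa)\big(e^{\cH_{n+1}}-1\big).
\end{equation}
Summing \eqref{eq:step} and using $\cD\ge\cE$ gives
\begin{equation}\label{eq:EH}
(n-m)h\,\cE_n\le\cH_m .
\end{equation}
These are the discrete estimates. They imply \eqref{eq:contr}, because $\cE$ and $\cH$ are lower semicontinuous in $L^1$.
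\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\cE_0>0$. We work with the Hellinger scheme and $h\le\min(1,C_M\cE_0/2)$. The constants do not depend on $h$ or on $p_0$.

\noindent(i). \emph{Regularization.} Put $z_n:=h\cH_n/(C_M\cE_0)$. Propositions \ref{prop:step} and \ref{prop:B} give
\[
z_1^2\le\frac{2h}{C_M\cE_0}\le1,\qquad z_{n+1}+z_{n+1}^2\le z_n .
\]
By induction, $z_n\le2/(n+1)$ for $n\ge1$. Hence
\begin{equation}\label{eq:reg}
\cH_n\le\frac{2C_M\cE_0}{nh},\qquad n\ge1 .
\end{equation}

\noindent(ii). \emph{The rate $\kappa$.} Let $n_0:=\lceil1/h\rceil$. By \eqref{eq:reg} and $\cE_0\le M$, we have $e^{\cH_{n_0}}-1\le C\cE_0$. Then \eqref{eq:Y} gives $\cH_n\le C\cE_0(1+h\kappa)^{n_0-n}$ for $n\ge n_0$. In particular $\sum_{n\ge n_0}h\sqrt{\cH_n}\le C$.

\noindent(iii). \emph{The rate $\Lambda+2\gamma$.} If the spectrum is discrete, Propositions \ref{prop:step} and \ref{prop:C} give
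\[
(1+h\rho)\cH_{n+1}\le\cH_n+Ch\cH_{n+1}^{3/2}\le\big(1+Ch\sqrt{\cH_n}\big)\cH_n .
\]
The product of the factors $1+Ch\sqrt{\cH_n}$ over $n\ge n_0$ is bounded, by Step (ii).

\noindent(iv). In both cases we have obtained $\cH_n\le C\cE_0(1+h\rho)^{n_0-n}$ for $n\ge n_0$. Moreover $\cE_{n+n_0}\le\cH_n$ by \eqref{eq:EH}. Letting $h\to0$ proves \eqref{eq:main} for $t>2$. For $t\le2$ use \eqref{eq:reg} and $\cE_n\le\cE_0$. The bound $Q(f_t)\le\cE(p_t)$ is \eqref{eq:growth}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

For $\gamma=0$ the spectrum is discrete by Theorem \ref{thm:wp}. For $F$ as in \cite{CCRW} and any $\gamma$, \cite[Theorem 2.8]{CCRW} states that $u_*:=-\log p^*$ is the sum of a strongly convex and a Lipschitz function, both with bounded Hessian. Then
\[
\Delta\psi_*/\psi_*=\tfrac14|\nabla u_*|^2-\tfrac12\Delta u_*\longrightarrow+\infty\qquad\text{as }|x|\to\infty .
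\]
Identity \eqref{eq:gst}, with the potential $\si^2\Delta\psi_*/\psi_*$, shows again that the spectrum is discrete. So Theorem \ref{thm:main} applies.

Let now $\gamma=0$ and $\cE(p_0)\le M$. Testing \eqref{eq:mfs} against $\psi_t$ shows that $|\lambda_t|\le C$ for a.e.\ $t$, with $C$ depending only on $M$. Thus the operators $H_t:=-\si^2\Delta+V_{p_t}-\lambda_t$ are bounded below uniformly, and the constant in \eqref{eq:stab} is uniform in time. Put $\xi:=\psi_*-\psi_t$. By convexity of $F$, for a.e.\ $t$,
\[
-\cE(p_t)\ge\langle\psi_*,H_t\psi_*\rangle-\langle\psi_t,H_t\psi_t\rangle=-4\langle\partial_t\psi_t,\xi\rangle+\langle\xi,H_t\xi\rangle .
\]
Hence $\cE(p_t)\le C(\|\partial_t\psi_t\|^2+\|\xi\|^2)$. Applying \eqref{eq:stab} to time shifts of $\psi$ gives $\|\partial_t\psi_{t+r}\|\le e^{Cr}\|\partial_t\psi_t\|$. With \eqref{eq:main} started at time $t$, we get for every $T>0$
\[
\|\xi\|^2\le2\|\psi_{t+T}-\psi_t\|^2+2\|\psi_{t+T}-\psi_*\|^2\le C_T\|\partial_t\psi_t\|^2+Ce^{-\Lambda T}\cE(p_t).
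\]
Choosing $T$ large yields $\cE(p_t)\le C\|\partial_t\psi_t\|^2$. We conclude by \eqref{eq:diss}. \qed

\section{Optimality of the Rates}\label{sec:opt}

\subsection{Proof of Theorem \ref{thm:exact}}

Convexity gives $\int(V_p-V_{p^*})(p-p^*)\ge0$. Take $p=(1+\e u)p^*$, with $u\in H^1(\mu)$ bounded and centered, and let $\e\to0$ in \eqref{eq:C2}. We obtain $\Pi\mathcal K\Pi\ge0$. So $A\ge H_*$ on $\psi_*^\perp$ and $\rho_F\ge\Lambda$.

\smallskip
\noindent(i). \emph{Linearization.} For $\cE(p)\le M$ write $\psi=a\psi_*+\eta$ with $\eta=\Pi\psi$. Set $|\eta|_1^2:=\langle\eta,H_*\eta\rangle$ and $W:=V_p-V_{p^*}$. By \eqref{eq:gst} and \eqref{eq:growth}, $\Lambda\|\eta\|^2\le|\eta|_1^2\le\cE(p)$. Since $0\le1-a\le\|\eta\|^2$ and $V_{p^*}\ge cU-C$,
\[
\|\psi-\psi_*\|\le\sqrt2\|\eta\|,\qquad\|w(\psi-\psi_*)\|\le C|\eta|_1 .
\]
Using $p-p^*-2\psi_*\eta=(\psi-\psi_*)^2+2(a-1)p^*$ and the Cauchy--Schwarz inequality, we deduce
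\[
\|p-p^*\|_w\le C\|\eta\|,\qquad\|p-p^*-2\psi_*\eta\|_w\le C\|\eta\||\eta|_1 .
\]
Then \eqref{eq:C2} gives $|W|\le Cw\|\eta\|$ and $\|W\psi-2\mathcal K\eta\|\le C\|\eta\||\eta|_1$. By convexity we also have
\begin{equation}\label{eq:Eup}
\cE(p)\le|\eta|_1^2+\int W(p-p^*)\le C|\eta|_1^2 .
\end{equation}
Along the solution, $\lambda_t-\lambda_*=|\eta_t|_1^2+\int W_tp_t=O(|\eta_t|_1)$. Projecting \eqref{eq:mfs} on $\psi_*^\perp$ therefore yields
\begin{equation}\label{eq:lin}
2\partial_t\eta_t=-A\eta_t+N_t,\qquad\|N_t\|\le C\sqrt{\cE(p_t)}\,\|\eta_t\| .
\end{equation}

\noindent(ii). \emph{Upper bound.} Theorem \ref{thm:main} gives $\int_0^\infty\sqrt{\cE(p_t)}\,dt\le C\sqrt{\cE(p_0)}$. By \eqref{eq:lin},
\[
\frac d{dt}\|\eta_t\|^2\le-\langle\eta_t,A\eta_t\rangle+C\sqrt{\cE(p_t)}\,\|\eta_t\|^2 .
\]
Gr\"onwall's lemma gives $\|\eta_t\|^2\le Ce^{-\rho_Ft}\|\eta_0\|^2$. Integrating the same inequality over $[t-1,t]$, we find $\int_{t-1}^t|\eta_s|_1^2ds\le Ce^{-\rho_Ft}\|\eta_0\|^2$. The upper bound follows from \eqref{eq:Eup} and the monotonicity of $\cE(p_t)$.

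\smallskip
\noindent(iii). \emph{Lower bound.} Test \eqref{eq:lin} against $\varphi$ and use Step (ii):
\[
\big|e^{\rho_Ft/2}\langle\eta_t,\varphi\rangle-\langle\eta_0,\varphi\rangle\big|\le\frac12\int_0^te^{\rho_Fs/2}\|N_s\|\,ds\le C\|\eta_0\|\sqrt{\cE(p_0)} .
\]
For the data in the statement, the right-hand side is $O(\e^2)$ by \eqref{eq:Eup}, while $\langle\eta_0,\varphi\rangle\sim\e\langle\zeta,\varphi\rangle$. We conclude because $\cE(p_t)\ge\Lambda\langle\eta_t,\varphi\rangle^2$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(i) and (ii)}

\noindent(i). Take $F(p)=\frac\alpha2\int|x|^2p$ with $\alpha:=\si^2/2+\gamma$. Substitution in \eqref{eq:mfs} shows that $p_t=\mathcal N(e^{-\alpha t}m_0,I_d)$ is a solution. Here $p^*=\mathcal N(0,I_d)$ and $\Lambda=\si^2$, and $\cE(p_t)=\frac\alpha2|m_0|^2e^{-2\alpha t}$ with $2\alpha=\Lambda+2\gamma$.

\smallskip
\noindent(ii). For $m\in(0,1)$ and $L>0$, let $\mu=(1-m)\mathcal N(0,1)+m\mathcal N(L,1)$ and $F(p)=\si^2\int(\psi_*''/\psi_*)\,p$. The potential is smooth and grows quadratically, so Assumption \ref{as:diff} holds, and $\mu$ is the minimizer. Along the flow, $f_t$ is the normalization of $e^{-t\mathsf L/2}f_0$, where $\mathsf L$ is the operator associated with $Q$. Let $f_0\in H^1(\mu)$ be bounded between positive constants. Then
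\[
\frac d{dt}\cH(p_t)=-2\int\frac{\partial_tf_t}{f_t}\,d\mu=-Q(\log f_t)-Q(f_t)=-Q(\Phi(f_t)),
\]
which is continuous up to $t=0$. So if \eqref{eq:contr} held with $c$ in place of $c_*$, we would have
\begin{equation}\label{eq:nec}
Q(\Phi(f_0))\ge c\Lambda\big(1-e^{-\cH(p_0)}\big).
\end{equation}

Let $L\to\infty$ with $m$ fixed. Testing with a Lipschitz step at $L/2$ shows that $\Lambda\to0$. Let $\varphi_L$ be a centered unit eigenfunction for $\Lambda$. By the Gaussian Poincar\'e inequality, its variance under each of the two components of $\mu$ tends to $0$. So, up to sign, it approaches $b_0:=-\sqrt{m/(1-m)}$ in $L^2$ of the first component and $b_1:=\sqrt{(1-m)/m}$ in $L^2$ of the second.

Fix $x>0$ with $x\ne1$ and $mx^2<1$, and define $x_0>0$ by $(1-m)x_0^2+mx^2=1$. Let $T$ be continuous, affine on $[b_0,b_1]$ and constant on either side, with $T(b_0)=\Phi(x_0)$ and $T(b_1)=\Phi(x)$. Take for $f_0$ the normalization of $\Phi^{-1}(T(\varphi_L))$. The normalizing factor tends to $1$, so
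\[
Q(\Phi(f_0))\le(1+o(1))\,\Lambda\,m(1-m)\big(\Phi(x)-\Phi(x_0)\big)^2,\qquad \cH(p_0)\to mk(x)+(1-m)k(x_0).
\]
Insert this in \eqref{eq:nec}, and let $L\to\infty$ and then $m\to0$. As $x_0=1+O(m)$, we get $c\le\Phi(x)^2/k(x)$. Hence $c\le c_*$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(iii)}

We build a chain of wells that all relax at almost the same rate $\Lambda$. We then impose linear constraints on $p$ which force $f_t-1$ to travel from one well to the next, and this detour slows the flow down. Let $R$ be large, $\delta:=R^{-1/2}$ and $\theta:=R^{2/3}$. In this proof $C$ denotes absolute constants.

\smallskip
\noindent(i). \emph{The measure.} Choose a smooth positive even density $p^*$ with $p^*(x+1)=p^*(x)/R$ for $x\ge0$, as follows. It is constant near $0$ and near $1$, nonincreasing on $[0,\frac12]$ and nondecreasing on $[\frac12,1]$, and $\int_{1/2}^1p^*=R^{-1}\int_0^{1/2}p^*$. The cells $J_j:=[j-\frac12,j+\frac12]$ then have mass $mR^{-|j|}$, where $m:=\frac{R-1}{R+1}$. We make the dip at $\frac12$ so deep that
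\[
\si^2:=\frac mR\int_0^1\frac{dx}{p^*(x)}\ge R^2 .
\]
For $u\in H^1(\mu)$, let $u^\flat$ be equal to $u(j)$ on $J_j$. Let $\bar u$ minimize $Q$ among the functions that agree with $u$ on $\mathbb Z$. It is monotone between consecutive integers, and it is $Q$-orthogonal to $u-\bar u$. Set
\[
y_j(u):=\sqrt m\,R^{-|j|/2}\big(u(j)-u(0)\big),\qquad s(u):=\Var_\mu(u)^{1/2}.
\]
By the choice of $\si$, $Q(\bar u)=\sum_{j\ge1}\big[(y_j-\delta y_{j-1})^2+(y_{-j}-\delta y_{1-j})^2\big]$. Denoting by $|y|$ the $\ell^2$ norm, we get
\begin{equation}\label{eq:c1}
(1-\delta)|y(u)|\le Q(\bar u)^{1/2}\le(1+\delta)|y(u)| .
\end{equation}
In each cell $p^*$ decreases away from the center, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:c2}
\|u-u^\flat\|_\mu\le\|u'\|_\mu\le R^{-1}Q(u)^{1/2}.
\end{equation}
Also $(1-\delta)|y(u)|\le s(u^\flat)\le|y(u)|$, because $\mu(\R\setminus J_0)\le2/R$. Hence
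\begin{equation}\label{eq:c3}
(1-\delta)|y(u)|-R^{-1}Q(u)^{1/2}\le s(u)\le|y(u)|+R^{-1}Q(u)^{1/2}.
\end{equation}
In particular $\Lambda\ge1-C\delta$. So $c:=1-\sqrt\delta$ is smaller than $\Lambda$ for large $R$.

\smallskip
\noindent(ii). \emph{The functional.} Let $\mathcal C$ be the set of $p=f^2p^*\in\cP_H$ such that, for some $a\ge0$,
\[
f(j)^2=f(0)^2+a\theta^{|j|}\quad\text{for }j\in\mathbb Z\setminus\{0\},\qquad f^2\le f(j)^2+f(j+1)^2\quad\text{on }[j,j+1]\text{ for }j\in\mathbb Z .
\]
This set is convex and contains $p^*$. Put $F(p):=\si^2\int(\psi_*''/\psi_*)\,p$ on $\mathcal C$ and $F:=+\infty$ elsewhere. The potential is bounded, and $\fF(p)=\cE(p)=Q(f)$ on $\mathcal C$ by \eqref{eq:gst}. On a sublevel set, $f$ is bounded in $H^1_{\rm loc}$, so $f^2$ is bounded by a multiple of $\theta^{|x|}$. Since $\theta<R$, Assumption \ref{as:gen} holds.

We start from $p_0\in\mathcal C$ with $f_0=\bar f_0$ and $a>0$. We take $a$ so small that $\cE_0\le1$ and that $f(0)\in[\frac12,2]$ and $a\le1/\theta$ throughout $\{\cE\le\cE_0\}$. By \eqref{eq:c1} and \eqref{eq:c3},
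\begin{equation}\label{eq:c4}
\cE_0\le(1+C\delta)s(f_0)^2 .
\end{equation}

\noindent(iii). \emph{The constraint is far from a cone.} We claim that for two elements $f,\tilde f$ of $\{\cE\le\cE_0\}$, with parameters $a,\tilde a$ and vectors $y,\tilde y$,
\begin{equation}\label{eq:noray}
|R^2\tilde y-y|\ge\tfrac12|y| .
\end{equation}
Put $x_j:=a\theta^{|j|}$. For $j\ne0$, $f(j)-f(0)$ is comparable to $\min(x_j,\sqrt{x_j})$, so $y_j$ is comparable to $a^{3/4}\min(x_j,1/x_j)^{1/4}$. Hence $C^{-1}\theta^{-1/8}a^{3/4}\le|y|\le Ca^{3/4}$, and likewise for $\tilde y$.

Suppose that \eqref{eq:noray} fails. Since $R^2=\theta^3$, we get $|\tilde y|\le2\theta^{-3}|y|$, so $\tilde a/a\le C\theta^{-23/6}$. We also get
\[
\tilde y\cdot y\ge\tfrac12\theta^{-3}|y|^2\ge C^{-1}\theta^{-13/4}a^{3/2}.
\]
On the other hand $\tilde y_j\le C\tilde a^{3/4}(\tilde ax_j/a)^{1/8}$. Summing geometric series gives
\[
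\tilde y\cdot y\le Ca^{3/2}(\tilde a/a)^{7/8}\le Ca^{3/2}\theta^{-161/48}.
\]
As $161/48>13/4$, this is impossible for large $R$.

\smallskip
\noindent(iv). \emph{Two estimates for the scheme.} Consider a Hellinger step from $f_n$ to $f=f_{n+1}$, and let $\zeta:=f-\bar f$. The normalization of $f-\e\zeta$ is admissible for $\e\in[0,1]$. Differentiating at $\e=0$ gives
\[
Q(\zeta)\le\Big(\cE_{n+1}+\frac2h\|f-f_n\|_\mu\Big)\|\zeta\|_\mu .
\]
Since $\zeta^\flat=0$, \eqref{eq:c2} and \eqref{eq:basic} imply $Q(\zeta)\le2R^{-2}\cE_{n+1}+4R^{-2}(\cE_n-\cE_{n+1})/h$. Adding $Q(\bar f)$ and using \eqref{eq:c1} and \eqref{eq:c3}, we obtain
\begin{equation}\label{eq:c5}
\cE_{n+1}\le(1+C\delta)s(f_{n+1})^2+\delta\,\frac{\cE_n-\cE_{n+1}}h .
\end{equation}
Next use the competitor $(1-\e)p^h_{n+1}+\e p^h_n$, and let $\e\to0$ as in the proof of Proposition \ref{prop:step}. By convexity of $\cE$,
\begin{equation}\label{eq:c6}
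\cE_n-\cE_{n+1}\ge\frac2h\int\frac{f_n}{f}\,(f_n^2-f^2)\,d\mu=\frac2h\int(f-f_n)^2\Big(1+\frac{f_n}f\Big)d\mu .
\end{equation}

Now fix an MFS flow. By Helly's theorem we may assume that $\cE_{\lceil t/h\rceil}$ converges to some $\mathsf e(t)\ge\cE(p_t)$ for every $t$. Let $g_t:=f_t-\int f_t\,d\mu$ and
\[
X_T:=\int_0^Te^{ct}\|g_t\|_\mu^2\,dt,\qquad S_T:=\int_0^Te^{ct}\mathsf e(t)\,dt .
\]
Summation by parts gives $\limsup_{h\to0}\sum_{nh<T}e^{cnh}(\cE_n-\cE_{n+1})\le\cE_0+cS_T$. By Theorem \ref{thm:main}, $f_t>0$ a.e.\ for $t>0$. So the weight $1+f_n/f_{n+1}$ in \eqref{eq:c6} tends to $2$ in measure. We truncate it at $2$ and use weak lower semicontinuity. Then \eqref{eq:c5} and \eqref{eq:c6} become
\begin{equation}\label{eq:c7}
S_T\le(1+C\delta)X_T+\delta(\cE_0+cS_T),\qquad 4\int_0^Te^{ct}\|\partial_tg_t\|_\mu^2\,dt\le\cE_0+cS_T .
\end{equation}

\noindent(v). \emph{Conclusion.} Since $\cE(p_t)\ge\Lambda\|g_t\|_\mu^2$, it suffices to show that $X:=X_\infty$ is infinite. Suppose that it is finite. By \eqref{eq:c7}, $S:=S_\infty$ is finite and $v_t:=e^{ct/2}g_t$ belongs to $H^1(\R_+;L^2(\mu))$. Let $Y:=\int_0^\infty\|\partial_tv_t\|_\mu^2dt$. By \eqref{eq:c7} and \eqref{eq:c4},
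\[
4Y+c^2X+2c\|g_0\|_\mu^2=\int_0^\infty\|2\partial_tv_t-cv_t\|_\mu^2\,dt\le(1+C\delta)\big(\|g_0\|_\mu^2+cX\big).
\]
For large $R$ this gives $Y\le\sqrt\delta\,X$. Then $\|g_0\|_\mu^2\le2\sqrt{XY}\le X$, and so $S\le2X$.

Define $\tau$ by $e^{c\tau/2}=R^2$. Apply \eqref{eq:c3} to $R^2f_{t+\tau}-f_t$ and to $f_t$, and use \eqref{eq:noray}. This gives
\[
\|v_{t+\tau}-v_t\|_\mu\ge\frac13\|v_t\|_\mu-\frac2R\,e^{ct/2}\sqrt{\mathsf e(t)}-\frac1R\,e^{c(t+\tau)/2}\sqrt{\mathsf e(t+\tau)} .
\]
Taking norms in $L^2(dt)$ yields $\tau\sqrt Y\ge\frac13\sqrt X-\frac3R\sqrt S\ge\frac14\sqrt X$. Therefore
\[
X\le16\tau^2\sqrt\delta\,X\le CR^{-1/4}(\log R)^2X .
\]
For large $R$ this forces $X=0$, which contradicts $g_0\ne0$. \qed

\appendix
\section{Appendix}

\begin{lem}\label{lem:cstar}
We have $8/9\le c_*<1$.
\end{lem}

\begin{proof}
Let $\chi(x):=(x^2-1)/\sqrt{1+x^2}$. Then $k'=2\chi\Phi'$, and
\[
9\Phi'(x)-8\chi'(x)=\frac{(x^2-3)^2}{x(1+x^2)^{3/2}}\ge0 .
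\]
Since $\Phi(1)=\chi(1)=0$, the function $\Phi-\frac89\chi$ has the sign of $x-1$. So does $(\Phi^2-\frac89k)'=2\Phi'(\Phi-\frac89\chi)$, whence $\Phi^2\ge\frac89k$. For the upper bound, write $x=1+r$. Then $\Phi^2=2r^2-r^3+O(r^4)$ and $k=2r^2-\frac23r^3+O(r^4)$, so $\Phi^2<k$ for small $r>0$.
\end{proof}

The next lemma is a standard consequence of a super-Poincar\'e inequality, see \cite{Wang}. We include the short argument.

\begin{lem}\label{lem:L4}
If $p^*$ has discrete spectrum, every eigenfunction $\varphi$ of $Q$ belongs to $L^4(\mu)$.
\end{lem}

\begin{proof}
Let $\lambda>0$ be the eigenvalue. By compactness of the embedding, there is $\beta$ such that
\[
\|g\|_\mu^2\le\frac{Q(g)}{8\lambda}+\beta\|g\|_{L^1(\mu)}^2,\qquad g\in H^1(\mu).
\]
Put $\varphi_N:=\min(|\varphi|,N)$ and $g:=\varphi\varphi_N$. Testing the eigenvalue equation against $\varphi\varphi_N^2$ gives $\si^2\int\varphi_N^2|\nabla\varphi|^2d\mu\le\lambda\|g\|_\mu^2$. Since $|\nabla g|\le2\varphi_N|\nabla\varphi|$, we get $Q(g)\le4\lambda\|g\|_\mu^2$. Hence $\|g\|_\mu^2\le2\beta\|\varphi\|_\mu^4$, and we let $N\to\infty$.
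\end{proof}

\end{document}
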